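\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\sss}{\mathcal{S}}
\newcommand{\ppp}{\mathcal{P}}
\newcommand{\cat}{^\smallfrown}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Twisted sums with $C(K)$, $K$ countable]{Singular and trivial twisted sums with $C(K)$ for countable $K$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We study exact sequences $0\to C(K)\to Z\to X\to 0$, where $X$ is a separable Banach space and $K$ is a countable compact space of infinite height. For each such $K$, we characterize the spaces $X$ for which the quotient map can be strictly singular. For $C(\omega^\omega)$, they are the spaces which contain no asymptotic $\ell_1$ basic sequence. We also characterize the reflexive spaces $X$ for which all of these sequences split, and we compute the splitting constant up to universal factors. In particular, a separable reflexive space satisfies $\Ext(X,C(\omega^\omega))=0$ if and only if $X^*$ has summable Szlenk index. This removes the decomposition hypothesis from the reflexive case of a theorem of Cabello S\'anchez, Castillo, Kalton, and Yost. Last, we determine exactly when two countable compact spaces $K$ yield the same class of separable spaces $X$ with $\Ext(X,C(K))=0$.
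\end{abstract}

\maketitle

\section{Introduction}

A \emph{twisted sum} of Banach spaces $W$ and $X$ is an exact sequence
$$0\longrightarrow W\longrightarrow Z\overset{q}{\longrightarrow} X\longrightarrow 0$$
of Banach spaces and operators. It is \emph{trivial} if the image of $W$ is complemented in $Z$, and one writes $\Ext(X,W)=0$ when every twisted sum of $W$ and $X$ is trivial. At the other extreme, it is \emph{singular} if $q$ is strictly singular, which means that it remains non-trivial over every infinite dimensional subspace of $X$. Sobczyk \cite{Sobczyk} proved that $\Ext(X,c_0)=0$ for all separable $X$, and Amir \cite{Amir} showed that the analogous statement fails for $C(\omega^\omega)$. Johnson and Zippin \cite{JZ} proved that $\Ext(X,C[0,1])=0$ when $X$ is the dual of a subspace of $c_0$, and Kalton \cite{Kalton} obtained the converse for spaces with an unconditional finite dimensional decomposition (UFDD). Castillo and Moreno \cite{CM} described, in terms of quasi-linear maps, the spaces $X$ with $\Ext(X,C(K))=0$ for all compact $K$ simultaneously.

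The work closest to ours is that of Cabello S\'anchez, Castillo, Kalton, and Yost \cite{CCKY}. They showed that a separable space $X$ admits a singular twisted sum with $C[0,1]$ if and only if it does not contain $\ell_1$. For $C(\omega^\omega)$, they proved that $\Ext(X,C(\omega^\omega))=0$ whenever $X$ is the dual of a space with summable Szlenk index. They established the converse for spaces with a suitable finite dimensional decomposition, in particular for spaces with a UFDD, and they gave conditions under which a singular twisted sum with $C(\omega^\omega)$ exists. This leaves three problems. Which separable spaces admit a singular twisted sum with $C(\omega^\omega)$? Does the converse require a decomposition? What happens for the uncountably many spaces $C(K)$ which lie between $C(\omega^\omega)$ and $C[0,1]$?

We solve the first problem for all separable spaces and the second for all separable reflexive spaces, and we do so for every countable $K$. Below, $\hgt(K)$ is the largest ordinal $\alpha$ for which the Cantor--Bendixson derivative $K^{(\alpha)}$ is non-empty. The space $C(\omega^\alpha)=C([1,\omega^\alpha])$ corresponds to height $\alpha$. A basic sequence is $\eta$-\emph{asymptotic} $\ell_1$ if its blocks satisfy a uniform lower $\ell_1$ estimate whenever they are admissible for the Schreier family $\sss_\eta$. The case $\eta=1$ is the usual notion of an asymptotic $\ell_1$ sequence. Precise definitions are collected in Section 2.

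\begin{theorem}\label{main1} Let $1\leqslant\eta<\omega_1$, and let $K$ be a countable compact space with $\omega^\eta\leqslant\hgt(K)<\omega^{\eta+1}$. For a separable Banach space $X$, the following are equivalent.
\begin{enumerate}[(i)]
\item There exists a singular twisted sum of $C(K)$ and $X$.
\item $\Ext(E,C(K))\neq0$ for every infinite dimensional subspace $E$ of $X$.
\item $X$ contains no $\eta$-asymptotic $\ell_1$ basic sequence.
\end{enumerate}
\end{theorem}

To describe triviality, we attach to a space $Y$ and an ordinal $\alpha$ a number $\sigma_\alpha(Y)\in[0,\infty]$. It measures the total length of the jumps which can be made in $B_{Y^*}$ by taking $w^*$-limits $\alpha$ times. The number $\sigma_\omega(Y)$ is finite precisely when $Y$ has summable Szlenk index. We also let $\pi_\alpha(X)$ denote the best uniform bound for projections onto $C(\omega^\alpha)$ in isometric twisted sums with $X$.

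\begin{theorem}\label{main2} Let $X$ be a separable Banach space, and let $K$ be a countable compact space of height $\alpha\geqslant\omega$.
\begin{enumerate}[(i)]
\item If $X$ is isomorphic to $Y^*$ for some $Y$ with $\sigma_\alpha(Y)<\infty$, then $\Ext(X,C(K))=0$.
\item The converse of $(i)$ holds if $X$ is reflexive or has a UFDD.
\item If $X$ is reflexive, then for every countable ordinal $\beta$,
$$\tfrac12\sigma_\beta(X^*)-1\leqslant\pi_\beta(X)\leqslant12\sigma_\beta(X^*)+17.$$
\end{enumerate}
In particular, a separable reflexive space $X$ satisfies $\Ext(X,C(\omega^\omega))=0$ if and only if $X^*$ has summable Szlenk index.
\end{theorem}

For $\alpha=\omega$, item $(i)$ and the UFDD case of item $(ii)$ are due to \cite{CCKY}. For non-reflexive spaces without a UFDD we obtain necessary conditions, but not a characterization. One of them is the Radon--Nikod\'ym property (Proposition \ref{rnp}).

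By the theorem of Bessaga and Pe\l czy\'nski \cite{BP}, the isomorphism classes of the spaces $C(K)$, for $K$ countable and infinite, correspond to the intervals $[\omega^\eta,\omega^{\eta+1})$ of heights. The vanishing of $\Ext$ turns out to detect a coarser partition. Let $\mathcal E(K)$ be the class of all separable Banach spaces $X$ with $\Ext(X,C(K))=0$, and let $T_\eta$ be the Tsirelson space of order $\eta$.

\begin{theorem}\label{main3} Let $K$ and $L$ be countable compact spaces of infinite height.
\begin{enumerate}[(i)]
\item For $1\leqslant\eta<\omega_1$, $\Ext(T_\eta,C(K))=0$ if and only if $\hgt(K)<\omega^{\eta\omega}$.
\item $\mathcal E(K)=\mathcal E(L)$ if and only if $\hgt(K)$ and $\hgt(L)$ lie in the same interval $[\omega^{\omega^\zeta},\omega^{\omega^{\zeta+1}})$.
\end{enumerate}
\end{theorem}

For example, if $X$ is any separable space with $\Ext(X,C(\omega^\omega))=0$, then $\Ext(X,C(\omega^{\omega^n}))=0$ for all $n\in\nn$. Tsirelson's space shows that this does not extend to $C(\omega^{\omega^\omega})$.

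\section{Preliminaries}

Banach spaces are real and subspaces are closed. The letter $X$ always denotes a separable Banach space, and $K$ and $L$ denote non-empty, countable, compact Hausdorff spaces. Such spaces are metrizable and zero-dimensional.

The \emph{rank} $\rk(t)$ of $t\in K$ is the largest $\beta$ with $t\in K^{(\beta)}$. Every $t$ has a base of clopen neighborhoods in which it is the only point of rank at least $\rk(t)$. By the theorem of Mazurkiewicz and Sierpi\'nski \cite{MS}, each such neighborhood is homeomorphic to $[1,\omega^{\rk(t)}]$.

A \emph{centered partition} of $K$ is a finite partition into clopen sets, each with a distinguished point called its \emph{center}. Suppose that a neighborhood is assigned to every point of $K$, and that finitely many points are prescribed. Then there is a centered partition in which the prescribed points are centers and each piece lies in the neighborhood assigned to its center. Indeed, first choose small, disjoint, clopen neighborhoods of the prescribed points. Then enumerate $K$, and repeatedly give the first uncovered point a small clopen neighborhood disjoint from the earlier ones. The process stops by compactness.

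We call a twisted sum of $C(K)$ and $X$ \emph{normalized} if $C(K)$ is isometrically a subspace of $Z$ and $q$ induces an isometry of $Z/C(K)$ onto $X$. Every twisted sum becomes normalized after renorming $Z$ and rescaling $q$. To see this, extend the norm of $C(K)$ to an equivalent norm $|\cdot|$ on $Z$, replace $q$ by a large multiple, and use the norm $\max\{|z|,\|qz\|\}$. Let $\pi(X,K)\in[1,\infty]$ be the infimum of those $\lambda$ such that every normalized twisted sum admits a projection onto $C(K)$ of norm at most $\lambda$. A projection $P$ determines a right inverse $S$ of $q$ by $Sq=I-P$, and $\|S\|\leqslant1+\|P\|$.

A \emph{selection} is a bounded family $u=(u_t)_{t\in K}\subset Z^*$ such that $u_t|_{C(K)}=\delta_t$ for all $t$, and we put $\|u\|=\sup_t\|u_t\|$. Selections of norm one exist by the Hahn--Banach theorem. The formula $Pz(t)=u_t(z)$ gives a norm preserving correspondence between $w^*$-continuous selections and projections onto $C(K)$; compare \cite{Zippin}.

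\begin{lemma}\label{basic}
\begin{enumerate}[(i)]
\item $\Ext(X,C(K))=0$ if and only if $\pi(X,K)<\infty$.
\item Let $Z$ be a normalized twisted sum of $C(K)$ and $X$. If $A\subset K$ is closed and non-empty and $\lambda>\pi(X,A)$, there is a $w^*$-continuous family $(u_t)_{t\in A}\subset\lambda B_{Z^*}$ with $u_t|_{C(K)}=\delta_t$.
\item If $\hgt(L)\leqslant\hgt(K)$, then $\pi(X,L)\leqslant\pi(X,K)$.
\end{enumerate}
\end{lemma}

\begin{proof} $(i)$ One direction is clear, and the other is standard (see \cite{CC}). Suppose $\Ext(X,C(K))=0$, and let $Q:\ell_1\to X$ be a metric quotient map. Every operator from $\ker Q$ to $C(K)$ extends to $\ell_1$, since the associated push-out sequence is trivial. By the open mapping theorem, this can be done while multiplying the norm by at most some constant $M$. Given a normalized twisted sum, lift $Q$ to $\tilde Q:\ell_1\to Z$ with $\|\tilde Q\|\leqslant2$, and extend $\tilde Q|_{\ker Q}$ to $T:\ell_1\to C(K)$ with $\|T\|\leqslant2M$. Then $\tilde Q-T=SQ$ for a right inverse $S$ of $q$ with $\|S\|\leqslant2+2M$, and $I-Sq$ is a projection onto $C(K)$.

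$(ii)$ Let $J=\{g\in C(K):g|_A=0\}$. Then $Z/J$ is a normalized twisted sum of $C(A)$ and $X$, and its dual is isometrically a subspace of $Z^*$.

$(iii)$ If $A$ is clopen in $K$, then $\pi(X,A)\leqslant\pi(X,K)$. Indeed, from a normalized twisted sum $Z'$ of $C(A)$ and $X$ we may form $Z'\oplus_\infty C(K\setminus A)$. Now $L$ has a finite clopen partition whose pieces are homeomorphic to intervals $[1,\omega^\beta]$ with $\beta\leqslant\hgt(K)$, and hence to clopen subsets of $K$. Apply $(ii)$ to each piece.
\end{proof}

Thus $\pi(X,K)$ depends only on $\alpha=\hgt(K)$. We denote it by $\pi_\alpha(X)$, and note that it is non-decreasing in $\alpha$. For finite $\alpha$, constants of this kind were studied in \cite{CCKY}.

We will build twisted sums in the following way.

\begin{lemma}\label{build} Let $X_0$ be a dense linear subspace of $X$, and let $b=(b_t)_{t\in K}\subset X^*$. Suppose that for every $x\in X_0$, the function $b(x):t\mapsto b_t(x)$ is bounded and $\dist(b(x),C(K))\leqslant\|x\|$ in $\ell_\infty(K)$. Let $Z(b)$ be the completion of $C(K)\times X_0$ under the norm
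$$\|(g,x)\|=\max\{\|x\|,\|g+b(x)\|_\infty\}.$$
Then $Z(b)$ is a normalized twisted sum of $C(K)$ and $X$ with $q(g,x)=x$. Moreover, $u_t(g,x)=g(t)+b_t(x)$ defines a selection of norm one.
\end{lemma}

\begin{proof} We have $\|(g,0)\|=\|g\|_\infty$ and $\inf_g\|(g,x)\|=\|x\|$. Therefore $Z(b)/C(K)$ is the completion of $X_0$. The last statement is immediate.
\end{proof}

Now let $Y$ be a Banach space with separable dual. We define functions $o_\beta:B_{Y^*}\to[0,\infty]$ and $g_\beta:Y\to[0,\infty]$ by transfinite recursion. Let $o_0=0$ and $g_0(y)=\|y\|$, and let
\begin{align*}
o_{\beta+1}(x)&=\sup\Bigl\{\limsup_n\bigl(o_\beta(x_n)+\|x_n-x\|\bigr):(x_n)\subset B_{Y^*},\ x_n\underset{w^*}{\to}x\Bigr\},\\
g_{\beta+1}(y)&=\sup\Bigl\{\limsup_n g_\beta(y+v_n):(v_n)\subset B_Y,\ v_n\underset{w}{\to}0\Bigr\}.
\end{align*}
At limit ordinals, take the pointwise supremum of the earlier functions. We set
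$$\sigma_\alpha(Y)=\sup_{x\in B_{Y^*}}o_\alpha(x).$$
The functions $o_\beta$ are a version, for the identity map from $(B_{Y^*},w^*)$ to $(B_{Y^*},\|\cdot\|)$, of the transfinite oscillations of Kechris and Louveau \cite{KL} and Rosenthal \cite{Rosenthal}.

Both families increase with $\beta$. Each $o_\beta$ is invariant under $w^*$-continuous, surjective linear isometries, and $g_\beta(y)\leqslant g_\beta(y')+\|y-y'\|$ for all $y,y'\in Y$. Let $(x_i)$ be dense in $Y^*$, and suppose $g_{\beta+1}(y)<\infty$. Then for each $\delta>0$ there exist $n\in\nn$ and $\ee>0$ such that
\begin{equation}\label{uniform}
g_\beta(y+v)\leqslant g_{\beta+1}(y)+\delta\quad\text{whenever }v\in B_Y\text{ and }\max_{i\leqslant n}|x_i(v)|\leqslant\ee.
\end{equation}
Otherwise, counterexamples for the pairs $(n,1/n)$ would form a weakly null sequence contradicting the definition of $g_{\beta+1}(y)$.

For a $w^*$-compact set $H\subset Y^*$ and $\ee>0$, the Szlenk derivative $s_\ee(H)$ is the set of points of $H$ all of whose relative $w^*$-neighborhoods have diameter greater than $\ee$. We put $s_0(H)=H$. The iterates $s_\ee^\beta$ are defined by taking intersections at limit ordinals, and $Sz(Y)=\sup_{\ee>0}\min\{\beta:s_\ee^\beta(B_{Y^*})=\varnothing\}$. The space $Y$ has \emph{summable Szlenk index} \cite{GKL, KOS} if the sums $\ee_1+\dots+\ee_n$ for which $s_{\ee_n}\cdots s_{\ee_1}(B_{Y^*})\neq\varnothing$ are bounded.

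Item $(i)$ of the next lemma is an additive form of the duality between weakly null trees in a space and $w^*$-closed trees in its dual. This duality was developed for transfinite moduli of smoothness and convexity in \cite{CD}.

\begin{lemma}\label{indices} Let $Y$ have separable dual.
\begin{enumerate}[(i)]
\item For every ordinal $\alpha$, $g_\alpha(0)\leqslant\sigma_\alpha(Y)$.
\item For $n\in\nn$, let $M_n$ be the supremum of $\ee_1+\dots+\ee_n$ over all $\ee_i\geqslant0$ with $s_{\ee_n}\cdots s_{\ee_1}(B_{Y^*})\neq\varnothing$. Then $M_n/2\leqslant\sigma_n(Y)\leqslant M_n$. Consequently, $Y$ has summable Szlenk index if and only if $\sigma_\omega(Y)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof} $(i)$ We prove by induction on $\beta$ that
$$g_\beta(y)\leqslant\sup_{x\in B_{Y^*}}\bigl(x(y)+o_\beta(x)\bigr)\qquad(y\in Y).$$
Only the successor step needs an argument. Let $r<g_{\beta+1}(y)$. By the inductive hypothesis, there are a weakly null sequence $(v_n)\subset B_Y$ and points $x_n\in B_{Y^*}$ with $x_n(y+v_n)+o_\beta(x_n)>r$. We may assume that $(x_n)$ is $w^*$-convergent to some $x$. Since $x_n(v_n)\leqslant\|x_n-x\|+x(v_n)$ and $x(v_n)\to0$, we obtain $r\leqslant x(y)+o_{\beta+1}(x)$.

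$(ii)$ If $\ee>0$ and $x\in s_\ee(H)$, then $x$ is the $w^*$-limit of a sequence in $H$ whose terms are at distance greater than $\ee/2$ from $x$. By induction, $o_n\geqslant\frac12\sum_i\ee_i$ on $s_{\ee_n}\cdots s_{\ee_1}(B_{Y^*})$.

For the other inequality, we claim that if $o_n(x)>r$, then $x\in s_{\ee_n}\cdots s_{\ee_1}(B_{Y^*})$ for some $\ee_i\in[0,2]$ with $\sum_i\ee_i>r$. This is trivial for $n=0$. Assume it holds for $n$, and let $o_{n+1}(x)>r'>r$. There are points $x_k\in s_{\ee^k_n}\cdots s_{\ee^k_1}(B_{Y^*})$, $w^*$-convergent to $x$, with $\ee_i^k\in[0,2]$ and $\sum_{i\leqslant n}\ee_i^k+\|x_k-x\|>r'$. We may assume that $\ee_i^k\to\theta_i$ for $i\leqslant n$ and that $\|x_k-x\|\to\theta_{n+1}$. Choose $c\in(0,1)$ with $c\sum_i\theta_i>r$, and put $\ee_i=c\theta_i$. For all large $k$, the point $x_k$ lies in the $w^*$-compact set $H=s_{\ee_n}\cdots s_{\ee_1}(B_{Y^*})$. Hence $x\in s_{\ee_{n+1}}(H)$.
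\end{proof}

Last, we recall the Schreier families $\sss_\eta$, $1\leqslant\eta<\omega_1$, of finite subsets of $\nn$ \cite{AA}. The first is $\sss_1=\{A:|A|\leqslant\min A\}\cup\{\varnothing\}$. We need only the following facts. Each $\sss_\eta$ is hereditary, spreading, and compact in $\{0,1\}^\nn$, and $\varnothing$ has Cantor--Bendixson rank $\omega^\eta$ in $\sss_\eta$. The derivatives of $\sss_\eta$ are again hereditary and spreading. Consequently, if $r(A)$ denotes the rank of $A$ in $\sss_\eta$, then
\begin{enumerate}[(S1)]
\item $r(A\cup\{n\})<r(A)$ whenever $n>\max A$ and $A\cup\{n\}\in\sss_\eta$,
\item if $\beta<r(A)$, then $A\cup\{n\}\in\sss_\eta$ and $r(A\cup\{n\})\geqslant\beta$ for all large $n$.
\end{enumerate}
Here $\max\varnothing=0$. In particular, $\sss_\eta$ contains sets of every finite cardinality.

Non-zero, finitely supported, successive blocks $z_1<\dots<z_k$ of a basic sequence are $\eta$-\emph{admissible} if $\{\min\supp z_i:i\leqslant k\}\in\sss_\eta$. The sequence is $\eta$-\emph{asymptotic} $\ell_1$ (see \cite{OTW}) if there is a constant $C$ such that
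$$\sum_{i=1}^k\|z_i\|\leqslant C\Bigl\|\sum_{i=1}^kz_i\Bigr\|$$
for all $\eta$-admissible blocks. The Tsirelson space $T_\eta=T[\sss_\eta,1/2]$ is reflexive, and its unit vector basis is $\eta$-asymptotic $\ell_1$ with $C=2$. Its Szlenk index is $Sz(T_\eta)=\omega^{\eta\omega}$ \cite{OSZ}.

\section{Continuous selections}

This section contains our two upper estimates.

\begin{theorem}\label{upper} If $X=Y^*$ is separable, then $\pi_\alpha(X)\leqslant12g_\alpha(0)+17$ for every countable ordinal $\alpha$.
\end{theorem}

\begin{theorem}\label{submult} For every separable $X$ and all non-zero countable ordinals $\alpha$ and $\beta$,
$$\pi_{\alpha\beta}(X)\leqslant\pi_\alpha(X)\bigl(3+2\pi_\beta(X)\bigr).$$
\end{theorem}

Both proofs begin with a discontinuous selection and subtract its jumps. We first describe the part which they have in common. Fix a normalized twisted sum $Z$ of $C(K)$ and $X$, together with
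\begin{itemize}
\item an ordinal valued function $\rho$ on $K$ such that every set $\{\rho\geqslant\gamma\}$ is closed,
\item a selection $u$ with $\|u\|\leqslant\lambda$ which is $w^*$-continuous on each level set $\{\rho=\gamma\}$,
\item a $w^*$-dense subset $D$ of $B_{X^*}$ containing $0$.
\end{itemize}

\begin{lemma}\label{local} Let $c\in K$, let $G\subset Z$ be finite, and let $\ee>0$. There are a neighborhood $V$ of $c$ and a finite set $E\subset2\lambda D$ with the following properties. For each $t\in V$, we have $\rho(t)\leqslant\rho(c)$, and there is $e\in E$ with
$$|(u_t-u_c)(z)-e(qz)|\leqslant\ee\qquad(z\in G).$$
If $\rho(t)=\rho(c)$, we may take $e=0$.
\end{lemma}

\begin{proof} Every $w^*$-cluster point of $u_t-u_c$ as $t\to c$ vanishes on $C(K)$, and so lies in $q^*(2\lambda B_{X^*})$. This $w^*$-compact set is covered by finitely many of the $w^*$-open sets
$$\{z^*\in Z^*:|z^*(z)-e(qz)|<\ee\text{ for all }z\in G\},\qquad e\in2\lambda D.$$
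By compactness, their union contains $u_t-u_c$ for all $t$ near $c$. The other assertions hold near $c$ because $\{\rho>\rho(c)\}$ is closed and $u$ is $w^*$-continuous on $\{\rho=\rho(c)\}$.
\end{proof}

Let $(k_i)$ enumerate $K$, with repetitions if necessary. Let $(z_i)$ be a dense sequence in $Z$ which contains a dense subset of $C(K)$, and put $Z_0=\spn\{z_i:i\in\nn\}$. Start with $n_0=0$, $\ee_0=1$, and $\ppp_0=\{K\}$.

At stage $m\geqslant1$, first choose $n_m>n_{m-1}$ and $0<\ee_m\leqslant\ee_{m-1}/2$, and put $G_m=\{z_i:i\leqslant n_m\}$. We are free to take $n_m$ large and $\ee_m$ small in terms of everything chosen at earlier stages. Then use Lemma \ref{local} to choose a centered partition $\ppp_m$, a finite set $E_m\subset2\lambda D$, and a map $e_m:K\to E_m$. We require that $\ppp_m$ refines $\ppp_{m-1}$ and has $k_1,\dots,k_m$ among its centers. Writing $t_m$ for the center of the piece of $\ppp_m$ which contains $t$, we also require that for all $t\in K$,
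\begin{enumerate}[(a)]
\item $\rho(t)\leqslant\rho(t_m)$, and either $t=t_m$ or $\rk(t)<\rk(t_m)$,
\item $|(u_t-u_{t_m})(z)-e_m(t)(qz)|\leqslant\ee_m$ for all $z\in G_m$,
\item $e_m(t)=0$ if $\rho(t)=\rho(t_m)$.
\end{enumerate}

Note that $t_m=t$ for all large $m$, and that $(t_{m+1})_m=t_m$. In particular, $\rho(t_{m+1})\leqslant\rho(t_m)$. Define
$$d_m(t)=e_m(t_{m+1}),\qquad b_t=\sum_{m=1}^\infty d_m(t)\in X^*.$$
Each $d_m$ is locally constant. By (c), $d_m(t)=0$ unless $\rho(t_{m+1})<\rho(t_m)$, so the sum is finite for each $t$. For $l\geqslant m$, apply (b) at stage $l$ to the point $t_{l+1}$. Adding these inequalities gives
\begin{equation}\label{tail}
\Bigl|(u_t-u_{t_m})(z)-\sum_{l\geqslant m}d_l(t)(qz)\Bigr|\leqslant2\ee_m\qquad(t\in K,\ z\in G_m).
\end{equation}
Thus for $z\in G_m$, the function $t\mapsto(u_t-q^*b_t)(z)$ is uniformly within $2\ee_m$ of the locally constant function $t\mapsto u_{t_m}(z)-\sum_{l<m}d_l(t)(qz)$. Letting $m\to\infty$, we conclude that
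\begin{equation}\label{continuous}
t\mapsto(u_t-q^*b_t)(z)\ \text{ is continuous for every }z\in Z_0.
\end{equation}
The family $(b_t)$ need not be bounded. The two proofs deal with this in different ways. The first uses a splitting into even and odd terms, a device familiar from blocking arguments.

\begin{proof}[Proof of Theorem \ref{upper}] Assume $g_\alpha(0)<\infty$. Let $\hgt(K)=\alpha$, and let $Z$ be a normalized twisted sum of $C(K)$ and $X$. Take $\rho=\rk$, $\lambda=1$, and any selection $u$ of norm one. The level sets of $\rk$ are discrete, so $u$ is continuous on them. By Goldstine's theorem we may take $D=B_Y\subset Y^{**}=X^*$, so that $E_m\subset2B_Y$.

Let $\Sigma_m\subset Y$ be the finite set of all sums, including the empty sum, of at most $3m$ elements of $\pm\frac16(E_1\cup\dots\cup E_{m-1})$. The sequence $(qz_i)$ is dense in $X$, and $g_\alpha$ is finite everywhere. By \eqref{uniform}, we may therefore choose $n_m$ and $\ee_m$ so that
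\begin{equation}\label{choice}
g_\beta(y+v)\leqslant g_{\beta+1}(y)+2^{-m}
\end{equation}
whenever $y\in\Sigma_m$, $\beta<\alpha$ is the rank of a center of one of $\ppp_1,\dots,\ppp_{m-1}$, and $v\in B_Y$ satisfies $|v(qz)|\leqslant\ee_m$ for all $z\in G_m$.

Fix $t\in K$, and let $m_1<\dots<m_k$ be the integers $m\geqslant1$ with $t_{m+1}\neq t_m$. If there are none, then $b_t=0$. Otherwise
$$t_{m_i+1}=t_{m_{i+1}}\ \ (i<k),\qquad t_{m_k+1}=t,\qquad b_t=\sum_{i=1}^kd_{m_i}(t).$$
Put $\beta_0=\alpha$ and $\beta_i=\rk(t_{m_i})$. By (a), $\beta_0\geqslant\beta_1>\dots>\beta_k$. For $1\leqslant i<k$, let
$$v_i=\tfrac16\bigl(d_{m_i}(t)+e_{m_{i+1}}(t)-e_{m_i}(t)\bigr)\in B_Y.$$
For $z\in G_{m_i}$, the values of $d_{m_i}(t)$, $e_{m_{i+1}}(t)$, and $e_{m_i}(t)$ at $qz$ are, by (b), within $\ee_{m_i}$ of
$$(u_{t_{m_{i+1}}}-u_{t_{m_i}})(z),\qquad(u_t-u_{t_{m_{i+1}}})(z),\qquad(u_t-u_{t_{m_i}})(z),$$
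respectively. Therefore $|v_i(qz)|\leqslant\ee_{m_i}$. Since $d_{m_k}(t)=e_{m_k}(t)$, we also have
\begin{equation}\label{telescope}
b_t=e_{m_1}(t)+6\sum_{i<k}v_i.
\end{equation}

Let $y_1=y_2=0$, and let $y_i=y_{i-2}+v_i$ for $3\leqslant i<k$. The vector $y_{i-2}$ involves only the sets $E_m$ with $m\leqslant m_{i-1}<m_i$, so $y_{i-2}\in\Sigma_{m_i}$. Moreover, $\beta_{i-1}<\alpha$ is the rank of a center of $\ppp_{m_{i-1}}$. By \eqref{choice} with $m=m_i\geqslant i$,
$$g_{\beta_{i-1}}(y_i)\leqslant g_{\beta_{i-1}+1}(y_{i-2})+2^{-i}\leqslant g_{\beta_{i-3}}(y_{i-2})+2^{-i}.$$
Both $g_{\beta_0}(y_1)$ and $g_{\beta_1}(y_2)$ are at most $g_\alpha(0)$, and every $g_\beta$ dominates the norm. Iterating separately along the odd and the even indices, we get
$$\Bigl\|\sum_{3\leqslant i<k}v_i\Bigr\|\leqslant2g_\alpha(0)+\sum_{i\geqslant3}2^{-i}=2g_\alpha(0)+\tfrac14.$$
It now follows from \eqref{telescope} that $\|b_t\|\leqslant2+6\bigl(2+2g_\alpha(0)+\frac14\bigr)\leqslant12g_\alpha(0)+16$.

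Thus $(u_t-q^*b_t)_{t\in K}$ is a selection of norm at most $12g_\alpha(0)+17$. It is bounded and $Z_0$ is dense, so it is $w^*$-continuous by \eqref{continuous}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{submult}] We may assume the right side is finite. Fix $\lambda>\pi_\alpha(X)$ and $\mu>\pi_\beta(X)$. Let $\hgt(K)=\alpha\beta$, and let $Z$ be a normalized twisted sum of $C(K)$ and $X$. Let $\rho(t)\leqslant\beta$ be the unique ordinal $\gamma$ with $\alpha\gamma\leqslant\rk(t)<\alpha(\gamma+1)$. Then $\{\rho\geqslant\gamma\}=K^{(\alpha\gamma)}$ is closed.

The level set $\{\rho=\gamma\}$ is open in $K^{(\alpha\gamma)}$, so it is a disjoint union of sets $A$ which are clopen in $K^{(\alpha\gamma)}$. Each of them satisfies $A^{(\alpha)}=A\cap K^{(\alpha\gamma+\alpha)}=\varnothing$. Applying Lemma \ref{basic}$(ii)$ to each $A$, we find a selection $u$ with $\|u\|\leqslant\lambda$ which is $w^*$-continuous on every level set of $\rho$. Carry out the construction above with $D=B_{X^*}$, and define
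$$\Theta(t)=\bigl(d_m(t),\rho(t_m)\bigr)_{m=1}^\infty.$$
This is a continuous map from $K$ into a product of finite discrete spaces, so $L=\Theta(K)$ is a countable compact space. Both $\rho(t)$ and $b_t$ are determined by $\Theta(t)$. We write $\rho(t)=\rho'(\Theta(t))$ and $b_t=b'_{\Theta(t)}$.

We claim that $\hgt(L)\leqslant\beta$. Fix $t\in K$, and choose $M$ with $t_m=t$ for all $m\geqslant M$. Suppose that $\Theta(s)$ and $\Theta(t)$ agree in the first $M$ coordinates, and that $\rho(s)\geqslant\rho(t)$. The sequence $(\rho(s_m))_{m\geqslant M}$ is non-increasing, begins at $\rho(t)$, and is eventually equal to $\rho(s)$. It is therefore constant. Hence $d_m(s)=0=d_m(t)$ for $m\geqslant M$, and $\Theta(s)=\Theta(t)$. This shows that $\rho'$ has a strict local maximum at every point of $L$. By induction, $L^{(\gamma)}\subset\{\rho'\geqslant\gamma\}$ for all $\gamma$, which proves the claim.

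Let $z=\sum_ia_iz_i\in Z_0$. By \eqref{tail}, for all large $m$ and all $t\in K$,
$$\Bigl|b_t(qz)-\sum_{l<m}d_l(t)(qz)\Bigr|\leqslant2\lambda\|z\|+2\ee_m\sum_i|a_i|.$$
The sum over $l<m$ is a continuous function of $\Theta(t)$. So $b'(qz)$ is a bounded function on $L$ whose distance to $C(L)$ is at most $2\lambda\|z\|$. Since $Z_0\cap C(K)$ is dense in $C(K)$, taking the infimum over representatives gives
$$\dist(b'(x),C(L))\leqslant2\lambda\|x\|\qquad(x\in X_0:=q(Z_0)).$$

Lemma \ref{build} now provides a normalized twisted sum $Z'=Z(b'/2\lambda)$ of $C(L)$ and $X$, with its selection $u'$ of norm one. As $\pi(X,L)<\mu$, the quotient map of $Z'$ has a right inverse $S$ with $\|S\|\leqslant1+\mu$. For $p\in L$, put $w_p=2\lambda S^*u'_p\in X^*$. If $x\in X_0$, then $Sx=(g,x)$ for some $g\in C(L)$, and so $(w_p-b'_p)(x)=2\lambda g(p)$ is continuous in $p$. Together with \eqref{continuous}, this shows that
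$$u_t-q^*w_{\Theta(t)}=(u_t-q^*b_t)+q^*\bigl(b'_{\Theta(t)}-w_{\Theta(t)}\bigr)$$
is continuous in $t$ when evaluated at any point of $Z_0$. The left side is a selection of norm at most $\lambda+2\lambda(1+\mu)$, so it is $w^*$-continuous. Hence $\pi_{\alpha\beta}(X)\leqslant\lambda(3+2\mu)$.
\end{proof}

\section{Obstructions to splitting}

For each separable $X$ and each countable ordinal $\alpha$, we now construct a single twisted sum from which all of our necessary conditions will be derived.

Fix finite dimensional subspaces $F_1\subset F_2\subset\cdots$ of $X$ with dense union $X_0$. Let $D_n$ be a countable $w^*$-dense subset of $B_{X^*}\cap F_n^\perp$. Then
$$\sup_{f\in D_n}f(x)=\dist(x,F_n)\qquad(x\in X).$$
Fix an injection $\nu:\nn^{<\nn}\to\nn$, and write $F_t=F_{\nu(t)}$ and $D_t=D_{\nu(t)}$. We use $\preceq$ for the initial segment order on $\nn^{<\nn}$.

We define a tree $K_\alpha\subset\nn^{<\nn}$, ordinals $h(t)$, and functionals $f_t$ by recursion on the length of $t$. The root $\varnothing$ belongs to $K_\alpha$, and $h(\varnothing)=\alpha$. A node $t\in K_\alpha$ with $h(t)=0$ is maximal. If $h(t)>0$, then all the sequences $t\cat j$, $j\in\nn$, belong to $K_\alpha$, and we call them the \emph{children} of $t$. We choose the pairs $(h(t\cat j),f_{t\cat j})$ so that they list each element of $[0,h(t))\times D_t$ infinitely many times.

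Give $K_\alpha$ the topology generated by the sets $[t]=\{s\in K_\alpha:t\preceq s\}$ and their complements. By induction on $h(t)$, the set $[t]$ is compact and $\rk(t)=h(t)$. Indeed, if $h(t)>0$, then $[t]$ is the one point compactification of the disjoint union of the sets $[t\cat j]$, and every ordinal below $h(t)$ is the rank of infinitely many children. Thus $K_\alpha$ is a countable compact space of height $\alpha$, and $t\cat j\to t$ as $j\to\infty$.

Let
$$b_t=\sum_{\varnothing\neq s\preceq t}f_s\qquad(t\in K_\alpha).$$
We check the hypothesis of Lemma \ref{build}. Let $x\in F_n$. Choose a finite set $M\subset K_\alpha$ which is closed under initial segments and contains $\varnothing$ and all $t\in K_\alpha$ with $\nu(t)<n$. For $t\in K_\alpha$, let $\bar t$ be the longest initial segment of $t$ in $M$. The map $t\mapsto\bar t$ is locally constant. If $s$ is a child of a node outside $M$, then $f_s(x)=0$. Hence $b_t(x)-b_{\bar t}(x)$ is either $0$ or a single term $f_s(x)$, with $s$ a child of $\bar t$. So $b(x)$ is uniformly within $\|x\|$ of the continuous function $t\mapsto b_{\bar t}(x)$.

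Let $Z_\alpha=Z(b)$ be the resulting normalized twisted sum of $C(K_\alpha)$ and $X$, and let $u$ be its selection of norm one.

\begin{lemma}\label{key} Let $E$ be a subspace of $X$, and let $S:E\to Z_\alpha$ be an operator with $qSx=x$ for all $x\in E$. Put $w_t=S^*u_t\in E^*$, so that $\|w_t\|\leqslant\|S\|$. Then for all $t\in K_\alpha$, $\beta<h(t)$, $x\in E$, and $\delta>0$, there is a child $s$ of $t$ with $h(s)=\beta$ and
$$w_s(x)>w_t(x)+\dist(x,F_t)-\delta.$$
\end{lemma}

\begin{proof} Choose $f\in D_t$ with $f(x)>\dist(x,F_t)-\delta$. There are distinct children $s_j$ of $t$ with $h(s_j)=\beta$ and $f_{s_j}=f$. The functionals $u_{s_j}-u_t-q^*f$ have norm at most $3$. At a point $(g,x')\in C(K_\alpha)\times X_0$ they take the values $g(s_j)-g(t)$, which tend to $0$. Hence they are $w^*$-null. Evaluating at $Sx$ gives $w_{s_j}(x)\to w_t(x)+f(x)$.
\end{proof}

\begin{proposition}\label{rnp} If a separable space $X$ fails the Radon--Nikod\'ym property, then there is $c>0$ such that $\pi_N(X)\geqslant cN-1$ for all $N\in\nn$. Consequently, $\Ext(X,C(\omega^\omega))=0$ implies that $X$ has the Radon--Nikod\'ym property.
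\end{proposition}

\begin{proof} By a theorem of Huff and Morris \cite{HM}, there are a non-empty, closed, convex set $C\subset B_X$ and $\ee>0$ such that no slice of $C$ is covered by finitely many balls of radius $\ee$. So for every finite dimensional $F$, every slice of $C$ contains a point at distance greater than $\ee/2$ from $F$.

Let $S:X\to Z_N$ be a right inverse of $q$, let $w_t$ be as in Lemma \ref{key}, and put $a(t)=\sup_Cw_t$. If $h(t)>0$, choose $x\in C$ with $w_t(x)>a(t)-\ee/8$ and $\dist(x,F_t)>\ee/2$. Lemma \ref{key} gives a child $s$ of $t$ with $h(s)=h(t)-1$ and $a(s)>a(t)+\ee/4$. After $N$ steps from the root, we find that $N\ee/4\leqslant2\|S\|$. Therefore $1+\pi_N(X)\geqslant N\ee/8$.
\end{proof}

\begin{proposition}\label{lower} Let $X=Y^*$ be separable. Suppose either that $X$ is reflexive, or that $X$ has a $1$-unconditional finite dimensional decomposition whose natural projections are $w^*$-continuous. Then $\sigma_\alpha(Y)\leqslant2(1+\pi_\alpha(X))$ for every countable ordinal $\alpha$.
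\end{proposition}

\begin{proof} We first note that if $F\subset X$ is finite dimensional and $(x_n)\subset B_X$ is $w^*$-convergent to $x$, then
\begin{equation}\label{distance}
\limsup_n\bigl(\|x_n-x\|-2\dist(x_n,F)\bigr)\leqslant0.
\end{equation}
Indeed, every subsequence has a further subsequence along which nearest points to $x_n$ in $F$ converge to some $p$, and $\dist(x_n,F)$ converges to some $d$. Along it, $\|x_n-p\|\to d$, so $\|x-p\|\leqslant d$ and $\limsup\|x_n-x\|\leqslant2d$.

Let $S:X\to Z_\alpha$ be a right inverse of $q$, let $R=\|S\|$, and let $w_t$ be as in Lemma \ref{key}. We prove by induction on $\beta$ that
\begin{equation}\label{claim}
w_t(x)+\tfrac12o_\beta(x)\leqslant R\qquad\text{whenever }x\in B_X\text{ and }\beta\leqslant h(t).
\end{equation}
The initial and limit cases are immediate. Suppose \eqref{claim} holds for $\beta$, and let $\beta+1\leqslant h(t)$. Applying \eqref{claim} to the children of $t$ supplied by Lemma \ref{key}, we obtain
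\begin{equation}\label{improved}
w_t(x)+\dist(x,F_t)+\tfrac12o_\beta(x)\leqslant R\qquad(x\in B_X).
\end{equation}
Now let $(x_n)\subset B_X$ be $w^*$-convergent to $x$, and put $\theta=\limsup_n(o_\beta(x_n)+\|x_n-x\|)$. We must show that $w_t(x)+\theta/2\leqslant R$.

If $X$ is reflexive, then $w_t(x_n)\to w_t(x)$. The inequality follows from \eqref{improved} at the points $x_n$ and from \eqref{distance}.

In the other case, let $P_k$ be the natural projections and put $U_k=2P_k-I$. This is a $w^*$-continuous isometric involution, so $o_\beta\circ U_k=o_\beta$. Average \eqref{improved} at $x_n$ and at $U_kx_n$, and apply \eqref{distance} to both sequences. Since $P_kx_n\to P_kx$ in norm as $n\to\infty$, this gives $w_t(P_kx)+\theta/2\leqslant R$. Let $k\to\infty$. This completes the induction.

Finally, apply \eqref{claim} with $t=\varnothing$ and $\beta=\alpha$ to both $x$ and $-x$. We get $\sigma_\alpha(Y)\leqslant2R$, and the result follows.
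\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}] Item $(i)$ follows from Theorem \ref{upper} and Lemma \ref{indices}$(i)$. These results and Proposition \ref{lower}, with $Y=X^*$, give item $(iii)$. The reflexive case of $(ii)$ follows from $(iii)$ and Lemma \ref{basic}$(i)$.

Suppose that $X$ has a UFDD and that $\Ext(X,C(K))=0$. After renorming, we may assume the decomposition is $1$-unconditional. Since $\pi_\omega(X)\leqslant\pi_\alpha(X)<\infty$, Proposition \ref{rnp} shows that $X$ does not contain $c_0$. The decomposition is therefore boundedly complete. So $X=Y^*$ isometrically, where $Y\subset X^*$ is the closed span of the dual decomposition, and the natural projections are $w^*$-continuous. By Proposition \ref{lower}, $\sigma_\alpha(Y)<\infty$.

The last statement of the theorem follows from $(iii)$ and Lemma \ref{indices}$(ii)$.
\end{proof}

\section{Singular twisted sums}

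Throughout this section, $1\leqslant\eta<\omega_1$ is fixed and $r$ is the rank function of $\sss_\eta$. Theorem \ref{main1} is a consequence of the next two propositions.

\begin{proposition}\label{asymptotic} If $E$ has an $\eta$-asymptotic $\ell_1$ basis, then $\pi_{\omega^\eta}(E)<\infty$.
\end{proposition}

\begin{proof} By Lemma \ref{basic}$(i)$, the conclusion is invariant under renorming. So we may assume that the basis $(x_n)$ is bimonotone. Let $C$ be its asymptotic $\ell_1$ constant.

The basis is boundedly complete. Otherwise, some series with partial sums bounded by $1$ splits into consecutive blocks of norm at least some $\delta>0$. Since $\sss_\eta$ is spreading and contains sets of every cardinality, any $k$ consecutive blocks which start late enough are $\eta$-admissible. Then $k\delta\leqslant2C$ for all $k$, which is absurd. Thus $E=Y^*$ isometrically, where $Y$ is the closed span of the biorthogonal functionals $(x_n^*)$.

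Let $y_1<\dots<y_k$ be $\eta$-admissible blocks of $(x_n^*)$ in $B_Y$. Put $m_i=\min\supp y_i$ for $i\leqslant k$, and $m_{k+1}=1+\max\supp y_k$. Given $x\in B_E$, let $z_i$ be the restriction of $x$ to $[m_i,m_{i+1})$. The non-zero $z_i$ are $\eta$-admissible, because $\sss_\eta$ is hereditary and spreading. Hence
$$\Bigl(\sum_iy_i\Bigr)(x)=\sum_iy_i(z_i)\leqslant\sum_i\|z_i\|\leqslant C\Bigl\|\sum_iz_i\Bigr\|\leqslant C.$$
So $y=\sum_iy_i$ has norm at most $C$.

We show by induction on $\beta$ that $g_\beta(y)\leqslant C$ for every such sum $y$, including the empty sum, for which $A=\{m_1,\dots,m_k\}$ satisfies $r(A)\geqslant\beta$. The case $\beta=0$ was just proved, and the limit case is immediate. Suppose $r(A)\geqslant\beta+1$, and let $(v_n)\subset B_Y$ be weakly null. By bimonotonicity, there are finitely supported $v_n'\in B_Y$ with $\|v_n-v_n'\|\to0$ and $\min\supp v_n'\to\infty$, where $\min\varnothing=\infty$. For large $n$, either $v_n'=0$, or (S2) shows that $y_1,\dots,y_k,v_n'$ are admissible with an associated set of rank at least $\beta$. In both cases $g_\beta(y+v_n')\leqslant C$. Thus $g_{\beta+1}(y)\leqslant C$.

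Since $r(\varnothing)=\omega^\eta$, we conclude that $g_{\omega^\eta}(0)\leqslant C$. Now apply Theorem \ref{upper}.
\end{proof}

\begin{proposition}\label{extract} Let $E$ be an infinite dimensional subspace of $X$. If there is an operator $S:E\to Z_{\omega^\eta}$ with $qSx=x$ for all $x\in E$, then $E$ contains an $\eta$-asymptotic $\ell_1$ basic sequence.
\end{proposition}

\begin{proof} Let $w_t$ be as in Lemma \ref{key}. Following Mazur's construction of basic sequences, we recursively choose unit vectors $x_n\in E$, increasing finite sets $\Phi_n\subset B_{X^*}$, and increasing finite sets $\Gamma_n\subset K_{\omega^\eta}$. Start with $\Phi_0=\varnothing$, and let $\Gamma_0$ consist of the root.

At stage $n$, let $H_n\subset X$ be the span of $x_1,\dots,x_{n-1}$ and the spaces $F_t$, $t\in\Gamma_{n-1}$. Choose $\Phi_n\supset\Phi_{n-1}$ so that $\|y\|\leqslant2\max_{\varphi\in\Phi_n}|\varphi(y)|$ for all $y\in H_n$. Choose a unit vector $x_n\in E$ which is annihilated by $\Phi_n$ and by all $w_t$ with $t\in\Gamma_{n-1}$.

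Next, choose $\Gamma_n\supset\Gamma_{n-1}$ with the following property. Suppose $t\in\Gamma_{n-1}$, $v\in\spn\{x_1,\dots,x_n\}$, and $A\subset\{1,\dots,n\}$ is a member of $\sss_\eta$ with $r(A)<h(t)$. Then $t$ has a child $s\in\Gamma_n$ with $h(s)=r(A)$ and
\begin{equation}\label{step}
w_s(v)\geqslant w_t(v)+\dist(v,F_t)-2^{-n}\|v\|.
\end{equation}
A finite set $\Gamma_n$ suffices. Indeed, there are only finitely many $t$ and $A$, the strict inequality in Lemma \ref{key} is an open condition on $v$, and the unit sphere of $\spn\{x_1,\dots,x_n\}$ is compact.

By construction, if $z\in\spn\{x_i:i\geqslant n\}$, $y\in H_n$, and $t\in\Gamma_{n-1}$, then
\begin{equation}\label{mazur}
\|y\|\leqslant2\|y+z\|,\qquad\|z\|\leqslant3\|y+z\|,\qquad w_t(z)=0.
\end{equation}
In particular, $(x_n)$ is basic with constant at most $2$.

Let $z_1<\dots<z_k$ be $\eta$-admissible blocks of $(x_n)$. Put
$$m_i=\min\supp z_i,\quad n_i=\max\supp z_i,\quad A_i=\{m_1,\dots,m_i\},\quad v_i=z_1+\dots+z_i,$$
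with $n_0=0$, $A_0=\varnothing$, and $v_0=0$. We choose nodes $t_i\in\Gamma_{n_i}$ with $h(t_i)=r(A_i)$. Let $t_0$ be the root. Suppose $t_{i-1}$ has been chosen. It belongs to $\Gamma_{m_i-1}\subset\Gamma_{n_i-1}$, and $r(A_i)<h(t_{i-1})$ by (S1). So we may let $t_i$ be the child given by \eqref{step} for $n=n_i$, $A=A_i$, and $v=v_i$. By \eqref{mazur},
$$w_{t_{i-1}}(v_i)=w_{t_{i-1}}(v_{i-1}),\qquad\dist(v_i,F_{t_{i-1}})\geqslant\tfrac13\|z_i\|,\qquad\|v_i\|\leqslant2\|v_k\|.$$
Since $n_i\geqslant i$, it follows that
$$w_{t_i}(v_i)\geqslant w_{t_{i-1}}(v_{i-1})+\tfrac13\|z_i\|-2^{1-i}\|v_k\|.$$
Summing over $i$ and using $w_{t_k}(v_k)\leqslant\|S\|\|v_k\|$, we arrive at
$$\sum_{i=1}^k\|z_i\|\leqslant3(\|S\|+2)\Bigl\|\sum_{i=1}^kz_i\Bigr\|.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}] By \cite{BP}, $C(K)$ is isomorphic to $C(K_{\omega^\eta})$. So we may assume $K=K_{\omega^\eta}$.

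$(i)\Rightarrow(ii)$ Let $E\subset X$ be infinite dimensional with $\Ext(E,C(K))=0$. For any twisted sum of $C(K)$ and $X$, the sequence $0\to C(K)\to q^{-1}(E)\to E\to0$ is trivial. Hence $q$ is an isomorphism on an infinite dimensional subspace.

$(ii)\Rightarrow(iii)$ This follows from Proposition \ref{asymptotic} and Lemma \ref{basic}$(i)$.

$(iii)\Rightarrow(i)$ If $q:Z_{\omega^\eta}\to X$ were an isomorphism on an infinite dimensional subspace, its inverse there would satisfy the hypothesis of Proposition \ref{extract}. This contradicts $(iii)$, so $Z_{\omega^\eta}$ is singular.
\end{proof}

\section{Dependence on the compact space}

To prove Theorem \ref{main3}, it remains to bound the heights at which splitting can occur.

\begin{lemma}\label{szlenk} If $X$ is an infinite dimensional, separable, reflexive space and $\pi_\alpha(X)<\infty$, then $Sz(X)>\alpha$.
\end{lemma}

\begin{proof} Let $Y=X^*$, so that the weak and $w^*$ topologies agree on $Y$. By Proposition \ref{lower} and Lemma \ref{indices}$(i)$, there is a real number $R>g_\alpha(0)$. We claim that for every $\beta$,
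$$\{y\in Y:g_\beta(y)<R\}\subset s_{1/2}^\beta(RB_{X^*}).$$
The initial and limit cases are clear. Let $(v_n)$ be a normalized weakly null sequence in $Y$. If $g_{\beta+1}(y)<R$, then $g_\beta(y)<R$, and $g_\beta(y+v_n)<R$ for all large $n$. This gives the successor case. Therefore $0\in s_{1/2}^\alpha(RB_{X^*})$, and $Sz(X)>\alpha$ by homogeneity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}] By Theorem \ref{submult}, if $\pi_\alpha(X)<\infty$ for some infinite $\alpha$, then $\pi_{\alpha^n}(X)<\infty$ for all $n\in\nn$. By monotonicity,
\begin{equation}\label{power}
\pi_\alpha(X)<\infty\quad\Longrightarrow\quad\pi_\beta(X)<\infty\ \text{ for all }\beta<\alpha^\omega.
\end{equation}

$(i)$ Proposition \ref{asymptotic} gives $\pi_{\omega^\eta}(T_\eta)<\infty$. By \eqref{power}, $\pi_\beta(T_\eta)<\infty$ for all $\beta<\omega^{\eta\omega}$. On the other hand, $Sz(T_\eta)=\omega^{\eta\omega}$, so Lemma \ref{szlenk} shows that $\pi_\beta(T_\eta)=\infty$ for all $\beta\geqslant\omega^{\eta\omega}$.

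$(ii)$ The intervals $I_\zeta=[\omega^{\omega^\zeta},\omega^{\omega^{\zeta+1}})$, $\zeta<\omega_1$, partition the infinite countable ordinals. If $\alpha\in I_\zeta$, then $\alpha^\omega=\omega^{\omega^{\zeta+1}}$. So by \eqref{power} and Lemma \ref{basic}$(i)$, the class $\mathcal E(K)$ is the same for all $K$ with $\hgt(K)\in I_\zeta$. Conversely, suppose $\hgt(K)\in I_\zeta$ and $\hgt(L)\geqslant\omega^{\omega^{\zeta+1}}$. By $(i)$, the space $T_{\omega^\zeta}$ belongs to $\mathcal E(K)$ but not to $\mathcal E(L)$.
\end{proof}

\section{Remarks}

Theorem \ref{main3} extends to a classification of all metrizable compact spaces by the classes $\mathcal E(\cdot)$. For countable spaces of finite height, the class consists of all separable spaces, by Sobczyk's theorem. For infinite heights it omits $\ell_2$, by Lemma \ref{szlenk}. Every uncountable metrizable compact space gives the class $\mathcal E([0,1])$, by Milutin's theorem. Since $C[0,1]$ contains a complemented copy of $C(K)$ for each countable $K$, we have $\mathcal E([0,1])\subset\mathcal E(K)$. The inclusion is strict, because the classes $\mathcal E(K)$ form a decreasing chain with no last member.

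Theorem \ref{main2}$(iii)$ also shows that, for a separable reflexive space $X$, the property $\Ext(X,C(K))=0$ passes to subspaces. Indeed, if $E\subset X$, then weakly convergent sequences in $B_E$ are weakly convergent in $B_X$, so $\sigma_\alpha(E^*)\leqslant\sigma_\alpha(X^*)$.

At finite heights, the growth of the constants $\pi_N(X)$ detects renormings. Let $X$ be separable and reflexive, and apply Lemma \ref{indices}$(ii)$ with $Y=X^*$. If $Sz(X^*)>\omega$, then $\sigma_N(X^*)\geqslant N\ee/2$ for some $\ee>0$ and all $N$. If instead $s_\ee^k(B_X)=\varnothing$, then a non-empty iterated derivative of $B_X$ involves fewer than $k$ parameters $\ee_i\geqslant\ee$, so $\sigma_N(X^*)\leqslant\ee N+2k$. Hence $\pi_N(X)/N\to0$ if and only if $Sz(X^*)\leqslant\omega$. By \cite{KOS}, this holds exactly when $X$ has an equivalent asymptotically uniformly convex norm. By \cite{DKLR}, $X$ has an equivalent norm with property $(\beta)$ of Rolewicz exactly when both $\pi_N(X)/N$ and $\pi_N(X^*)/N$ tend to $0$.

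We end with the scope of Theorem \ref{main2}$(ii)$. Inequality \eqref{improved} is derived from the functionals $w_t\in X^*$, and to continue the induction one must pass them through $w^*$-limits. Reflexivity or unconditionality is used only for this purpose. Some hypothesis is needed in Proposition \ref{lower}. Indeed, $\ell_1$ is the dual of $C(\omega^\omega)$, which does not have summable Szlenk index, while every twisted sum with quotient $\ell_1$ is trivial. We have not described the members of $\mathcal E(K)$ which are non-reflexive and have no UFDD. Proposition \ref{rnp} shows that, for $K$ of infinite height, they have the Radon--Nikod\'ym property. Proposition \ref{extract} shows that, when $\hgt(K)\geqslant\omega^\eta$, each of their infinite dimensional subspaces contains an $\eta$-asymptotic $\ell_1$ basic sequence.

\end{document}
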